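\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2cm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\Cal{\mathcal}
\def\vt{\vartheta}
\def\divv{\operatorname{div}}
\def\curl{\operatorname{curl}}
\begin{document}
\title[Navier-Stokes equations in a strip]{Infinite-energy solutions of the Navier-Stokes equations in a strip: the sharp exponent in the dissipative estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Navier-Stokes equations in a strip with no-slip walls, Anthony and Zelik obtained an absorbing ball of radius $CK$ in the uniformly local space $L^2_b$. Here $K=1+|c|^3+\|g\|^2_{L^2_b}$, $c$ is the mean flux and $g$ is the force. We lower the radius to $o(K)$, with an explicit slow rate, for all translation bounded time-dependent forces. We also show that no power can be gained in this class: there are smooth time-periodic forces sustaining solutions of size $\|g\|_{L^2_b}^{2-o(1)}$.
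\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the size of spatially non-decaying solutions to
\begin{equation}\label{NS}
\begin{cases}
\Dt u+(u,\nabla)u+\nabla p=\Delta u+g,\\
\divv u=0,\quad u|_{\partial\Omega}=0,\quad u|_{t=0}=u_0
\end{cases}
\end{equation}
in $\Omega=\R\times(-1,1)$, with a prescribed constant mean flux $c=\frac12\int_{-1}^1u_1\,dx_2$. Such flows, the Poiseuille flow among them, are measured in the uniformly local norms
$$
\|u\|_{L^2_b}=\sup_{s}\|u\|_{L^2(\Omega_s)},\quad
\|g\|_{L^2_b(\R_+\times\Omega)}=\sup_{t,s}\|g\|_{L^2((t,t+1)\times\Omega_s)},\quad \Omega_s=(s,s+1)\times(-1,1).
$$
We set $K:=1+|c|^3+\|g\|^2_{L^2_b(\R_+\times\Omega)}$.

The weighted energy theory of \eqref{NS} is due to Zelik \cite{Z}, and was corrected by Anthony and Zelik \cite{AZ}. For time-independent $g$, Theorem 1.1 of \cite{AZ} gives global well-posedness and
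\begin{equation}\label{old}
\|u(t)\|_{L^2_b}\le Q(\|u_0\|_{L^2_b})e^{-\alpha t}+CK
\end{equation}
with a monotone function $Q$. We know of no later improvement of \eqref{old}. The results for periodic boundary conditions \cite{GS,G} use the maximum principle for the vorticity, which is lost at a no-slip wall.

Estimate \eqref{old} is quadratic in $g$ for a simple reason. A piece of the strip of length $L$ stores energy of order $KL$. If this energy gathers in one unit box, it may travel with speed $\sqrt{KL}$. The localized energy inequality therefore closes only for $L\gtrsim\sqrt{KL}$, that is, for $L\gtrsim K$. Shear flows, in contrast, have size linear in $g$. It is natural to ask which behaviour is the true one.

Let $\log^*y$ be the least $n\ge1$ for which the $n$ times iterated logarithm of $y\ge1$ is at most $1$, and put $\Phi(y):=y/\sqrt{\log^*y}$. Thus $\Phi(y)=o(y)$ as $y\to\infty$.

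\begin{theorem}\label{Th.up}
Let $g\in L^2_b(\R_+\times\Omega)$. Let $u_0\in L^2_b(\Omega)$ be divergence free, tangent to $\partial\Omega$ and of mean flux $c$. Then \eqref{NS} has a unique weak solution with flux $c$, and
\begin{equation}\label{new}
\|u(t)\|_{L^2_b}+\|\nabla u\|_{L^2_b((t,t+1)\times\Omega)}\le C\,\Phi\big(K+\|u_0\|^2_{L^2_b}e^{-\alpha t}\big),\qquad t\ge0,
\end{equation}
with absolute constants $C,\alpha>0$.
\end{theorem}
The gain over \eqref{old} is very slow. The next result shows that, in this class of forces, it has to be slower than every power.

\begin{theorem}\label{Th.low}
For every $\delta>0$ and all sufficiently large $G$ there are a smooth time-periodic force with $\|g\|_{L^2_b(\R_+\times\Omega)}\le G$ and a smooth time-periodic solution of \eqref{NS} with zero flux such that $\|u(t)\|_{L^2_b}\ge G^{2-\delta}$ for all $t$.
\end{theorem}
Hence the supremum $R(G)$ of $\limsup_{t\to\infty}\|u(t)\|_{L^2_b}$ over zero flux solutions with forces of norm at most $G$ satisfies
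$$
G^{2-o(1)}\le R(G)\le CG^2/\sqrt{\log^*G}.
$$
The sharp exponent is $2$, and the order $G^2$ is not attained. Theorem \ref{Th.up} covers time-independent forces, but Theorem \ref{Th.low} uses the dependence on time in an essential way. We do not determine the optimal exponent for time-independent $g$, nor the optimal power of $c$.

Both theorems come from one observation. A fast vortex entering quiet fluid is preceded by a potential flow. By unique continuation, this flow cannot satisfy the no-slip condition unless it is very small. For Theorem \ref{Th.up} we turn this into a modified energy with a small nonlinear flux. The scheme of closing a weighted estimate on a data-dependent length is that of \cite{Z,AZ}. The adjoint corrector used there is replaced by a weighted Helmholtz projection, in the spirit of Wolf's local pressure projection \cite{W}.

For Theorem \ref{Th.low} we construct a vortex which drifts although arbitrarily many of its multipole moments are negligible, so that it does not feel the walls. It is propelled by waves on its boundary. Self-propulsion at zero impulse in an ideal fluid goes back to Saffman \cite{S}. The constant frequency of waves on a vorticity jump was exploited by Biello and Hunter \cite{BH}. Smoothing a patch through its level curves is an idea of Castro, C\'ordoba and G\'omez-Serrano \cite{CCG}.

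Section \ref{s2} collects the known facts that we use. The modified energy is studied in Section \ref{s3}. Theorems \ref{Th.up} and \ref{Th.low} are proved in Sections \ref{s4} and \ref{s5} respectively.

\section{Preliminaries}\label{s2}
We write $v^\perp=(-v_2,v_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\omega=\curl v=\partial_1v_2-\partial_2v_1$ and $\|f\|_s=\|f\|_{L^2(\Omega_s)}$. The spaces $\Cal H$ and $\Cal V$ consist of the fields $\nabla^\perp\psi$ with $\psi\in H^1_0(\Omega)$ and $\psi\in H^2_0(\Omega)$ respectively. The uniformly local version of $\Cal H$ is $\Cal H_b$. All these fields have zero flux.

As in \cite{AZ}, the flux is carried by a Hopf profile $V(x_2)$. It is smooth, has mean $c$, vanishes at $\pm1$, and is constant outside two wall layers whose width is a small multiple of $(1+|c|)^{-1}$. Rescaling a fixed layer profile gives, for $f\in H^1_0(-1,1)$,
\begin{equation}\label{V}
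\begin{gathered}
|V|\le C|c|,\qquad \|V'\|_{L^2}^2\le CK,\qquad \|V''\|_{L^{4/3}}\le CK^{3/4},\\
\|V'f\|_{L^2}\le C|c|\,\|f'\|_{L^2},\qquad \int|V'|f^2\le\tfrac14\|f'\|^2_{L^2}.
\end{gathered}
\end{equation}

\begin{definition}
A \emph{weak solution} with flux $c$ is a distributional solution of \eqref{NS}, vanishing on $\partial\Omega$, such that $u-Ve_1\in L^\infty(0,T;\Cal H_b)\cap C([0,T];L^2_{loc}(\bar\Omega))$ and $\nabla u\in L^2_b((0,T)\times\Omega)$ for all $T$.
\end{definition}

\begin{proposition}[{\cite[Theorem 5.1 and Remark 5.2]{AZ}}]\label{P.uniq}
Let $u$ be the difference of two weak solutions with the same flux and forces $g_1(t),g_2(t)$. Let $\varpi=(1+\eb^2x_1^2)^{-1/2}$ with a small $\eb>0$. Then
$$
\|\varpi u\|_{C([0,T];L^2)}+\|\varpi\nabla u\|_{L^2(0,T;L^2)}\le C\big(\|\varpi u(0)\|_{L^2}+\|\varpi(g_1-g_2)\|_{L^2(0,T;L^2)}\big),
$$
where $C$ depends on $T$ and on the uniformly local energy norms of the two solutions.
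\end{proposition}

The Stokes operator in the strip has bounded imaginary powers in $L^q$, $1<q<\infty$ \cite{A}. Hence it has maximal $L^q$-regularity \cite{DV}. Every element of $W^{-1,q}(\Omega)$ is the curl of an $L^q$ field, so for stream functions this reads as follows.

\begin{proposition}\label{P.max}
Let $\Psi\in W^{1,q}(0,T;W^{1,q}_0)\cap L^q(0,T;W^{3,q}\cap W^{2,q}_0)$, $\Psi(0)=0$ and $T\le T_0$. Then
$$
\|\Dt\Psi\|_{L^q(0,T;W^{1,q})}+\|\Psi\|_{L^q(0,T;W^{3,q})}\le C(q,T_0)\|\Delta\Dt\Psi-\Delta^2\Psi\|_{L^q(0,T;W^{-1,q})}.
$$
\end{proposition}

\section{The modified weighted energy and its flux}\label{s3}
Time plays no role in this section. Let $\kappa_1$ be a large absolute constant and $\kappa_{j+1}=\exp(\kappa_j^5)$. Fix $j$ and put
$$
\kappa=\kappa_j,\qquad\sigma=e^{-\kappa^3},\qquad\phi(x_1)=1/\cosh(x_1/L),\quad\text{where }L\ge\kappa_{j+1}.
$$
Constants $C$ are absolute, and $C_\kappa$ denotes constants not exceeding $e^{C\kappa}$. Inequalities valid for all large $\kappa$ are used without comment. For $0\le X\le2L$ let
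$$
\theta=\theta_X(x_1)=\min\{1,e^{\kappa(X-|x_1|)}\},\qquad\rho_X(x_1)=e^{-||x_1|-X|}.
$$
Note that
\begin{equation}\label{wts}
\theta_X\le C\phi,\qquad\rho_X\le C\phi\rho_X^{1/2},\qquad\int_L^{2L}\rho_r\,dr\le C\phi.
\end{equation}
For $v\in\Cal H$ define
$$
F(X)=\min_h\int_\Omega\theta|v-\nabla h|^2\,dx,\qquad a(X)^2=\int_{|x_1|>X}\theta|v|^2\,dx.
$$
The function $F$ is continuous and nondecreasing. For the minimizer $h$ put $H=\nabla h$ and $w=v-H$. Then $\theta w$ is orthogonal to gradients, so
\begin{equation}\label{EL}
\divv(\theta w)=0,\qquad\Delta h=\frac{\theta'}\theta w_1,\qquad w_2=H_2=0\ \text{ on }\partial\Omega,\qquad F=\int\theta|v|^2-\int\theta|H|^2.
\end{equation}
Since $v$ has zero flux, we may take $h$ with zero mean on every cross-section.

\begin{lemma}\label{L.H}
If $X\ge4$, then $\int\theta|H|^2\le\kappa^2a(X)^2$ and $\|\theta H\|_{H^1(\Omega_s)}\le C_\kappa a(X)\rho_X(s)$. Moreover,
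\begin{equation}\label{harm}
|H|+|\nabla H|\le C\kappa^3\rho_X(x_1)\|H\|_{L^2(X-2/\kappa<|x_1|<X)}\qquad\text{for }|x_1|\le X-2/\kappa.
\end{equation}
\end{lemma}
\begin{proof}
We have $\int\theta|H|^2=\int\theta v\cdot\nabla h=-\int\theta'v_1h$. The Poincar\'e inequality in $x_2$ gives the first bound.

Reflect $h$ evenly across the walls. For $|x_1|<X$, the function $\partial_1h-i\partial_2h$ is holomorphic in $z=x_1+ix_2$ and has the form $\sum_{k\ne0}c_ke^{\pi kz/2}$. Bound it on the lines $|x_1|=X-1/\kappa$ by the mean value property. This bounds the $c_k$, and summation gives \eqref{harm}.

The second bound follows from \eqref{harm} if $|s|\le X-3$. For other $s$ it follows from the first bound and the local $H^2$ estimate for $\Delta h=(\theta'/\theta)(v_1-\partial_1h)$.
\end{proof}

For $v\in\Cal V$, the nonlinear flux of $F$ is
$$
J(X)=\int\theta\omega\,v^\perp\cdot H=-\int\theta\omega\,v^\perp\cdot w=-\int\theta\omega\,H^\perp\cdot w.
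$$
The three integrands coincide pointwise. By Lemma \ref{L.H} and the Ladyzhenskaya inequality,
\begin{equation}\label{crude}
\int_{\Omega_s}|\theta\omega\,v^\perp\cdot H|\le C_\kappa a(X)\rho_X(s)\|v\|_s^{1/2}\|\nabla v\|_s^{3/2}.
\end{equation}
We also set
$$
d^2=\int\phi|\nabla v|^2,\qquad d_j^2=\int_{\{\kappa_j<|\nabla v|^4\le\kappa_{j+1}\}}\phi|\nabla v|^2,\qquad\text{so that }\ \sum_jd_j^2\le d^2.
$$
The following estimate is the key one.

\begin{proposition}\label{P.flux}
Let $v\in\Cal V$, $\int\phi|v|^2\le1$ and $L/2\le X\le2L$. Assume that
\begin{equation}\label{good}
F(X)-F(X')\le\sigma(X-X')\quad\text{for all }X'\in[0,X].
\end{equation}
Then $|J(X)|\le C\sigma\big(d_j+\kappa^{-1/4}(1+d^2)\big)$.
\end{proposition}
\begin{proof}
\emph{Step 1. Reductions.} By \eqref{wts} and \eqref{crude}, $|J|\le C_\kappa d^{3/2}$. This suffices if $d\ge e^{\kappa^4}$, so assume $d<e^{\kappa^4}$. The region $|x_1|>X+\kappa^5$ then contributes less than $\sigma\kappa^{-1/4}$, and we discard it.

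The two halves of the strip are treated alike, so we describe $x_1<0$. Pass to the variables $y=\kappa(x_1+X,x_2)$, keeping the values of $v,w,H$. Now $\theta=\min\{1,e^{y_1}\}$, $|\divv H|\le|w|$, and $J$ is multiplied by $\kappa$. We must bound the new flux by $C\eb\kappa\sigma$, where $\eb:=d_j+\kappa^{-1/4}$.

Let $S_n=(n,n+1)\times(-\kappa,\kappa)$ and $S_n^+=(n-1,n+2)\times(-\kappa,\kappa)$, and put
$$
\alpha_n=\|w\|_{L^2(S_n^+)},\qquad\beta_n=\|v\|_{L^2(S_n^+)}.
$$
For $|n|\le2\kappa^6$ we have $\phi\ge1/C$ on $S_n^+$, and the original area of $S^+_n$ is $6/\kappa$. Split $|\nabla v|$ at the original level $\kappa_{j+1}^{1/4}$. This gives $|\nabla v|=f_1+f_2$ with
\begin{equation}\label{split}
\|f_1\|_{L^2(S_n^+)}\le C\eb,\qquad\|f_2\|_{L^p(S_n^+)}\le\tau:=e^{-\kappa^5/20},\quad1\le p\le\tfrac85.
\end{equation}
For the last bound, the $p$th power of the norm is at most $C\kappa\,\kappa_{j+1}^{-(2-p)/4}d^2$.

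Using the same $h$ as a competitor for $F(X')$ gives $F(X)-F(X')\ge\int(\theta_X-\theta_{X'})|w|^2$. Take $X'=X-(k+1)/\kappa$ in \eqref{good}. In the new variables we obtain
\begin{equation}\label{quiet}
\int_{y_1<k}\theta|w|^2\,dy\le C\kappa\sigma(1+k),\qquad k\ge0.
\end{equation}
If $X'<0$, this holds because $F\le C$ and $\sigma X\ge1$. Define the integer $n_*$ by $e^{n_*}\le\kappa\sigma/\eb^2<e^{n_*+1}$. Then $-3\kappa^4\le n_*\le-\kappa^3/2$, and \eqref{quiet} yields
\begin{equation}\label{alpha}
\alpha_n\le C\eb\big(e^{(n_*-n)/2}+e^{-\kappa^3/3}\big),\qquad n\le2\kappa^2.
\end{equation}

\emph{Step 2. Unique continuation.} We claim that
\begin{equation}\label{beta}
\beta_n\le C\eb\big(e^{(n_*-n)/8}+e^{-\kappa}\big),\qquad-\kappa^6-2\le n\le2.
\end{equation}
The no-slip condition enters here. Let $\gamma_k$ be the supremum of $|\int\omega\zeta|$ over the functions $\zeta$ with $\|\zeta\|_{H^1(S_k^+)}\le1$ which vanish on the vertical sides of $S_k^+$. By \eqref{split}, $\gamma_k\le C\eb$.

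For a second bound, cut $\zeta$ off at distance $\delta\le1$ from the walls. Away from the walls use $\omega=\curl w$ and integrate by parts. In the wall layers use \eqref{split} and $\|\zeta\|_{L^2(\text{layers})}\le C\sqrt\delta$. This gives $\gamma_k\le C(\alpha_k/\delta+\eb\sqrt\delta+\tau)$. Choosing $\delta=\min\{1,(\alpha_k/\eb)^{2/3}\}$, we get
\begin{equation}\label{gamma}
\gamma_k\le C\eb\big(\min\{1,e^{(n_*-k)/6}\}+e^{-\kappa^3/9}\big),\qquad-2\kappa^6\le k\le2\kappa^2.
\end{equation}

Extend $W=v_1-iv_2$ by zero across the walls. Then $W\in H^1_{loc}$ and $\bar\partial W=-\frac i2\omega$. Put $z=y_1-n+iy_2$ and $e(z)=\exp(z/8-z^2/\kappa^2)$. Let $\chi_k(y_1)$ be the integer translates of a smooth partition of unity, supported in $(k-1,k+1)$, and set
$$
Y=eW\sum_{|k-n|\le\kappa^2}\chi_k.
$$
Take $f$ supported in $S_n^+$ with $\|f\|_{L^2}=1$, and let $Tf=f*(\pi z)^{-1}$. We have $\|\nabla Tf\|_{L^2(\R^2)}\le C$. After the Fourier transform in $y_2$, the operator $T$ is a convolution in $y_1$ with a kernel bounded by $2$. Therefore $\|Tf\|_{H^1(S_k^+)}\le C$ for every $k$.

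Now use $\int Yf=-\int\bar\partial Y\,Tf$. For $|k-n|\le\kappa^2$ we have $|e|+|e'|\le Ce^{(k-n)/8}$ on $S_k^+$. Where the cut-off varies, $|e|\le e^{-\kappa^2/2}$ and $\|W\|_{L^2}\le C\kappa$. Also $|e|\ge1/C$ on $S_n^+$. Thus
$$
\beta_n\le C\sum_{|k-n|\le\kappa^2}e^{(k-n)/8}\gamma_k+C\kappa e^{-\kappa^2/2},
$$
and \eqref{beta} follows from \eqref{gamma}.

\emph{Step 3. Local estimates.} Let $\varrho$ be a radial mollifier supported in the unit disc. After even reflection of $h$, write $H=H'+H''$ with $H''=\varrho*H$. By the mean value property, $h-\varrho*h$ is the convolution of $\Delta h$ with a kernel supported in the unit disc. The first and second derivatives of this kernel are bounded Fourier multipliers. Hence
\begin{equation}\label{HH}
\|H'\|_{H^1(S_n)}\le C\alpha_n,\qquad\|H''\|_{H^1(S_n)}+\|H''\|_{W^{1,\infty}(S_n)}\le C(\alpha_n+\beta_n).
\end{equation}
Sobolev's inequality on unit squares and \eqref{split} then give, for $2\le p\le8$,
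\begin{equation}\label{Lp}
\|v\|_{L^p(S_n)}\le C(\eb+\beta_n),\qquad\|w\|_{L^p(S_n)}\le C(\eb+\alpha_n+\beta_n).
\end{equation}

\emph{Step 4. The flux.} Let $\chi$ be a smooth cut-off, even in $x_1$, equal to $0$ for $y_1\le n_*$ and to $1$ for $y_1\ge n_*+1$. By \eqref{split}, \eqref{alpha}, \eqref{beta} and \eqref{Lp},
$$
\int(1-\chi)\theta|\omega||v||w|\le C\sum_{n\le n_*}e^n\cdot\eb\cdot\eb e^{(n_*-n)/8}\cdot\eb e^{(n_*-n)/2}\le Ce^{n_*}\eb^3\le C\eb\kappa\sigma.
$$
In the remaining part we use $\omega H^\perp\cdot w=\frac12H\cdot\nabla|w|^2-w_iH_k\partial_iw_k$ and \eqref{EL}. Integration by parts over the whole strip gives
$$
\int\chi\theta\omega H^\perp\cdot w=-\frac12\int\divv(\chi\theta H)|w|^2+\int\chi'\theta w_1\,w\cdot H+\int\chi\theta w_iw_k\partial_iH_k.
$$
So it remains to estimate
\begin{equation}\label{rest}
\int_{y_1>n_*}\theta|w|^2\big(|\nabla H|+1_{y_1<0}|H|\big).
\end{equation}
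For $n_*\le n\le1$ we have $\alpha_n+\beta_n\le C\eb$. Apply $W^{1,1}(S_n)\subset L^2(S_n)$ to $|w|^2$ and use $|\nabla w|\le f_1+f_2+|\nabla H|$. We get $\|w\|^2_{L^4(S_n)}\le C\eb\alpha_n+C\tau\|w\|_{L^4(S_n)}$, whence $\|w\|^2_{L^4(S_n)}\le C(\eb\alpha_n+\tau^2)$. By \eqref{HH}, the contribution of $S_n$ to \eqref{rest} is at most
$$
Ce^n\big(\eb\alpha_n^2+\alpha_n\|w\|^2_{L^4(S_n)}\big)\le C\eb e^n(\alpha_n^2+\tau^2).
$$
By \eqref{quiet}, the sum over these $n$ is at most $C\eb\kappa\sigma$.

Finally, $\alpha_0+\beta_0\le C\eb e^{-\kappa}$ at both ends. For $y_1\ge2$, \eqref{harm} thus gives $|\nabla H|\le C\kappa^3e^{-\kappa}\eb e^{-y_1/\kappa}$. By \eqref{quiet}, this region contributes at most $C\kappa^4e^{-\kappa}\eb\kappa\sigma$.
\end{proof}

We now move the end of the window to a place where \eqref{good} holds. Given $M>0$, define the \emph{modified energy}
$$
\Cal E_j(v)=\frac1L\int_L^{2L}\min_{0\le X\le r}\big\{F(X)+\sigma M(r-X)\big\}\,dr.
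$$
Let $X_r$ be the largest minimizer. It is a nondecreasing function of $r$.

\begin{corollary}\label{C.en}
Let $v\in\Cal V$ and $\int\phi|v|^2\le M$, and let $d,d_j$ be computed for $v/\sqrt M$. Then $X_r\ge L/2$, $\Cal E_j\le C\int\phi|v|^2$, and
\begin{gather}
\int_L^{2L}|J(X_r)|\,dr\le CM^{3/2}\big(d_j+\kappa^{-1/4}(1+d^2)\big),\label{e1}\\
\|v\|^2_{L^2(|x_1|<L/2)}-e^{C/\sigma}\frac ML\le\Cal E_j\le\frac1L\int_L^{2L}\!\!\int\theta_{X_r}|v|^2\,dx\,dr+e^{C/\sigma}\frac ML.\label{e2}
\end{gather}
Moreover, for every function $\ell(s)\ge0$,
\begin{equation}\label{e3}
\int_L^{2L}a(X_r)\int_\R\rho_{X_r}(s)\ell(s)\,ds\,dr\le e^{C/\sigma}\sqrt M\,\|\phi\ell\|_{L^{4/3}(\R)}.
\end{equation}
\end{corollary}
\begin{proof}
By homogeneity let $M=1$. Comparison with $X=r$ gives $\Cal E_j\le C\int\phi|v|^2$ and $r-X_r\le C/\sigma$. Every $X_r$ satisfies \eqref{good}.

If $X_r<r$, then $F(r)-F(X_r)>\sigma(r-X_r)$. By the rising sun lemma for the monotone function $F$, such $r$ form a set of measure at most $C/\sigma$. The same is true for $\{r:a(r)^2>\sigma\}$, since $\int_L^{2L}a(r)^2dr\le C$. On the union of these two sets we apply Proposition \ref{P.flux}. For the other $r$, \eqref{crude} and the Poincar\'e inequality give $|J(X_r)|\le C_\kappa\sqrt\sigma\int\rho_r(s)\|\nabla v\|_s^2ds$. The integral of this over $r$ is at most $\kappa^{-1/4}d^2$. This proves \eqref{e1}.

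Next, $\rho_{X_r}\le e^{C/\sigma}\rho_r$ and $a(X)^2\le\int\rho_X|v|^2$. So $r\mapsto a(X_r)$ is bounded by $e^{C/\sigma}$ in both $L^2(L,2L)$ and $L^4(L,2L)$. The lower bound in \eqref{e2} now follows from \eqref{EL} and Lemma \ref{L.H}. The upper bound holds because $\int\sigma(r-X_r)\,dr\le C/\sigma$. Estimate \eqref{e3} follows from \eqref{wts} and the H\"older and Young inequalities.
\end{proof}

\section{The Navier-Stokes problem: the improved dissipative estimate}\label{s4}
We first consider the truncated problem for $v=u-Ve_1$:
\begin{equation}\label{trunc}
\Dt v+(v,\nabla)v+\nabla p=\Cal L:=\Delta v-V\partial_1v-V'v_2e_1+\zeta(g+V''e_1),\qquad v(0)\in\Cal H.
\end{equation}
Here $\zeta(x_1)$ is the indicator of a bounded interval. By the classical two-dimensional theory \cite{T}, there is a unique solution $v\in C([0,T];\Cal H)\cap L^2(0,T;\Cal V)$, and $t^{1/2}\Dt v$, $t^{1/2}\nabla^2v$ belong to $L^2((0,T)\times\Omega)$. Put
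$$
E_L(t)=\sup_s\int\phi(x_1-s)|v(t)|^2dx,\qquad D_L(T)=\sup_s\int_0^T\!\!\int\phi(x_1-s)|\nabla v|^2dx\,dt.
$$
For large $\mu$ let $N(\mu)$ be the largest $N$ with $\kappa_{N+2}\le\log\mu$. Then
$$
C^{-1}\log^*\mu\le N(\mu)\le\log\mu,\qquad N(\mu)-1\le N(\mu/2)\le N(\mu).
$$

\begin{proposition}\label{P.step}
There are absolute constants $A,T_0,\Lambda,\mu_0\ge1$ with the following property. Let $\mu\ge\mu_0K$ and $L=L(\mu):=\Lambda\mu/N(\mu)$. If $E_L(0)\le\mu L$, then
$$
\max_{t\le T_0}E_L(t)\le A\mu L,\qquad D_L(T_0)\le A\mu L,\qquad E_L(T_0)\le\mu L/4.
$$
\end{proposition}
\begin{proof}
The constants will be chosen in the order listed, and $C'$ denotes constants depending on $A,T_0,\Lambda$. For large $\mu_0$ we have $\mu/\log\mu\le L\le\mu$. Put $M=A\mu L$ and $N=N(\mu)$. Suppose that $E_L\le M$ on $[0,T]$ and $D_L(T)\le M$ for some $T\le T_0$.

\emph{Step 1. The shear stress at the walls.} Let $q=4/3$. By H\"older's inequality,
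$$
\|\phi v\|_{L^\infty(0,T;L^q)}+\|\phi\nabla v\|_{L^2(0,T;L^q)}\le CL^{1/4}M^{1/2}\le C'\mu^{5/4}.
$$
Let $f=\Cal L-\Delta v-(v,\nabla)v$. The Ladyzhenskaya inequality and \eqref{V} give $\|\phi f\|_{L^q((0,T)\times\Omega)}\le C'\mu^2$.

Write $v=\nabla^\perp\psi$, so that $\Delta\Dt\psi-\Delta^2\psi=\curl f$, and set $\Psi=t^{1/3}\phi\psi$. This function belongs to the class of Proposition \ref{P.max}, because $t^{-1/6}\in L^4(0,T)$ and $t^{-2/3}\in L^q(0,T)$. The commutators are
$$
[\Delta,\phi]\Dt\psi=2\partial_1(\phi'\Dt\psi)-\phi''\Dt\psi\quad\text{and}\quad[\Delta^2,\phi]\psi.
$$
They contain derivatives of $\phi$, all of which are $O(\phi/L)$. Hence
$$
\|\Delta\Dt\Psi-\Delta^2\Psi\|_{L^q(0,T;W^{-1,q})}\le C'\mu^2+\frac CL\big(\|\Dt\Psi\|_{L^q(0,T;L^q)}+\|\Psi\|_{L^q(0,T;W^{3,q})}\big).
$$
As $L$ is large, Proposition \ref{P.max} gives $\|\Psi\|_{L^q(0,T;W^{3,q})}\le C'\mu^2$. We now use the trace inequality $\|\cdot\|_{L^q(\partial\Omega)}\le C\|\cdot\|_{L^q}^{1/4}\|\cdot\|_{W^{1,q}}^{3/4}$, and then H\"older's inequality in time with the exponents $\frac{16}5,8,\frac{16}9$:
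$$
\int_0^T\|\phi\nabla v\|_{L^q(\partial\Omega)}dt\le C\int_0^Tt^{-1/4}\|\phi\nabla v\|^{1/4}_{L^q}\|\Psi\|_{W^{3,q}}^{3/4}dt\le C'\mu^{29/16}.
$$
Define
$$
\ell(t,s)=(1+|c|)\|\nabla v\|_s+\|g\|_s+K^{3/4}+\|\nabla v\|_{L^q(\partial\Omega\cap\bar\Omega_s)}.
$$
The first three terms contribute lower powers of $\mu$, so
\begin{equation}\label{ell}
\int_0^T\|\phi\ell\|_{L^q(\R)}\,dt\le C'\mu^{29/16}.
\end{equation}

\emph{Step 2. The energy inequality.} Fix $j\le N$. We have $(v,\nabla)v=\omega v^\perp+\nabla|v|^2/2$, and $\theta w$ is orthogonal to gradients. Therefore, whenever $v$ is differentiable in $L^2$ at time $t$, we have for all $X$
$$
\tfrac12\Dt F(X)=\int\theta w\cdot\Dt v=J(X)+\int\theta\Cal L\cdot v-\int\Cal L\cdot\theta H.
$$
In the middle term, integrate by parts in $\Delta v$, $V\partial_1v$ and $V''$, and use \eqref{V}. The terms containing $\theta'$ are at most $C_\kappa a(X)\int\rho_X\ell\,ds$. In the last term, integrate by parts in $\Delta v$. By Lemma \ref{L.H}, \eqref{V} and the embeddings of $H^1(\Omega_s)$ into $L^4(\Omega_s)$ and $L^4(\partial\Omega_s)$, this term obeys the same bound. Thus, for $L/2\le X\le2L$,
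$$
\Dt F(X)+\int\theta|\nabla v|^2\le2J(X)+C\int\phi(|g|^2+|V'|^2)+C_\kappa a(X)\int\rho_X\ell\,ds.
$$
The functional $\Cal E_j$ is locally Lipschitz on $L^2$. Freezing the minimizers $X_r$ shows that $\frac d{dt}\Cal E_j\le\frac1L\int_L^{2L}(\Dt F)(X_r)\,dr$ for almost all $t$.

Apply Corollary \ref{C.en} and the Poincar\'e inequality in $x_2$, and pass to the average $\Cal E=\frac1N\sum_{j\le N}\Cal E_j$. Note that $C_\kappa e^{C/\sigma}\le\kappa_{j+2}\le\log\mu$, and that
$$
\frac1N\sum_{j\le N}\big(d_j+\kappa_j^{-1/4}(1+d^2)\big)\le\frac C{\sqrt N}(1+d^2).
$$
We obtain
\begin{multline*}
\frac d{dt}\Cal E+\Cal E+\frac12\|\nabla v\|^2_{L^2(|x_1|<L/2)}\\
\le C\int\phi(|g|^2+|V'|^2)+\frac{CM^{3/2}}{L\sqrt N}(1+d^2)+\frac{C\log\mu}L\big(M+\sqrt M\|\phi\ell\|_{L^q}\big).
\end{multline*}

\emph{Step 3. Closing the estimate.} We have $\int_0^Td^2dt\le1$. By \eqref{ell}, the time integral of the right-hand side is at most $\eta\mu L$, where
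$$
\eta=CT_0\big(\mu_0^{-1}+A^{3/2}\Lambda^{-1/2}\big)+C'\mu^{-1/8}.
$$
The same holds for every translate of the weights. Use \eqref{e2}, whose error term is also at most $\eta\mu L$, and cover the strip by windows of length $L$. This gives, with an absolute constant $C_1\ge1$,
$$
E_L(t)\le C_1(e^{-t}+\eta)\mu L\quad(t\le T),\qquad D_L(T)\le C_1(1+\eta)\mu L.
$$
Take $A=4C_1$ and $T_0$ with $C_1e^{-T_0}\le1/8$. Then take $\Lambda$ and $\mu_0$ so large that $C_1\eta\le1/8$. Both bounds are now at most $M/2$. Since $E_L$ and $D_L$ are continuous, our assumption holds with $T=T_0$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.up}]
For \eqref{trunc}, start with $\mu=\mu_0K+C\|v(0)\|^2_{L^2_b}$, so that $E_L(0)\le\mu L$. We have $L(\mu)/2\le L(\mu/2)\le L(\mu)$, and $E_L$ increases with $L$. So at time $T_0$ the hypothesis of Proposition \ref{P.step} holds both for $\mu$ and, if $\mu/2\ge\mu_0K$, for $\mu/2$. Halving $\mu$ as long as possible, we reach $\mu\le C(K+2^{-k}\|v(0)\|^2_{L^2_b})$ at time $kT_0$. Since $\mu L(\mu)\le C\Phi(\mu)^2$, this proves \eqref{new} for $v+Ve_1$, uniformly in $\zeta$.

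For general data, cut off the stream function of $u_0-Ve_1$ at $|x_1|\sim n$, and let $\zeta_n$ be the indicator of $[-n,n]$. The functions $v_n+Ve_1$ solve \eqref{NS} with the forces $\zeta_ng-(1-\zeta_n)V''e_1$, and they obey \eqref{new} uniformly in $n$. By Proposition \ref{P.uniq} they form a Cauchy sequence in the weighted energy norm. The limit is a weak solution satisfying \eqref{new}. It is unique by the same proposition.
\end{proof}

\section{Sharpness of the exponent: a self-propelled vortex}\label{s5}
The notation of this section is independent of Sections \ref{s3} and \ref{s4}. Fix an integer $N\ge10$. All constants may depend on $N$. We first work in the plane, in a frame moving with velocity $\nu e_2$.

\begin{proposition}\label{P.swim}
For all small $\eb>0$ there are a number $\nu=\eb^3+O(\eb^4)$ and a smooth function $\omega(t,x)$, $4\pi$-periodic in $t$ and supported in $|x|\le2$, whose logarithmic potential $\psi$ satisfies
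\begin{equation}\label{swim}
|\Dt\omega+(\nabla^\perp\psi-\nu e_2)\cdot\nabla\omega|\le C\eb^{N-5},\qquad|\nabla\omega|\le C\eb^{-6},\qquad\|\nabla\psi\|_{L^2(|x|<2)}\ge1/C.
\end{equation}
Moreover, for $|x|\ge4$ the spatial derivatives of $\psi$ and $\Dt\psi$ of orders $0,\dots,3$ are $O(|x|^{-N-1}+\eb^{N+1})$.
\end{proposition}
\begin{proof}
The vortex is a unit patch with a thin smooth edge. It contains a small core of opposite circulation and a weak ring, which is used to tune frequencies. We construct it as a formal series in $\eb$ and then truncate.

\emph{Step 1. Contour equations.} Let $(r,\vt)$ be polar coordinates, $I=r^2/2$ and $\Sigma=[r_0,2r_0]\cup[\frac12,\frac34]$. Let $\gamma$ be smooth and supported in $\Sigma$, with $\int r^2\gamma\,dr=-1$. Let $0\le\varpi\in C_0^\infty(0,1)$ have integral $1$. We seek
\begin{gather*}
\omega=\int_\Sigma1_{\{I<J_\lambda\}}\gamma(\lambda)\,d\lambda+\int_0^11_{\{I<J_s\}}\varpi(s)\,ds,\\
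J_\lambda=\tfrac12\lambda^2+\xi_\lambda(t,\vt),\qquad J_s=\tfrac12+\xi_*(t,\vt)+\eb^6y_s(t,\vt).
\end{gather*}
Here $\xi$ has zero mean in $\vt$ and $\int y_s\varpi\,ds=0$, so that $\int\omega\,dx=0$. Write $\iota$ for a label of either kind and $d\Gamma(\iota)$ for the corresponding measure. Let $\Psi_\iota$ and $U_\iota$ be the values of $\psi-\nu x_1$ and of its $I$-derivative on the contour $I=J_\iota$. Then
\begin{equation}\label{res}
\Dt\omega+(\nabla^\perp\psi-\nu e_2)\cdot\nabla\omega=\int\Cal R_\iota\,\delta(I-J_\iota)\,d\Gamma(\iota),\qquad\Cal R_\iota:=\Dt J_\iota+\partial_\vt\Psi_\iota.
\end{equation}

The potential of a patch $\{r<R(\vt)\}$ is given, outside and inside respectively, by
\begin{gather*}
\frac{\overline{R^2}}2\log r-\sum_{n\ge1}\frac{r^{-n}}{n(n+2)}\overline{R^{n+2}\cos n(\vt-\vt')},\\
\frac{r^2}4+\overline{R^2(\tfrac12\log R-\tfrac14)}-\sum_{n\ge1}\frac{r^n}{n(2-n)}\overline{R^{2-n}\cos n(\vt-\vt')}.
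\end{gather*}
The bar is the mean over $\vt'$, $R=R(\vt')$, and $R^{2-n}/(2-n)$ means $\log R$ for $n=2$. Suppose $R^2$ is a positive constant plus an $O(\eb)$ trigonometric polynomial of degree $k$. Shifting $\vt'$ into the complex plane shows that the $n$th terms carry a factor $(C\eb)^{n/k}$. So for small $\eb$ both series converge in a fixed neighbourhood of the contour and are analytic in the perturbation.

Use the first formula for the contours with labels inside $\iota$, and the second for those outside. This expresses $\Psi_\iota$ and $U_\iota$ as power series in $(\xi,\eb^6y)$, smooth in the labels. The terms are local in $t$ and commute with rotations, so Fourier indices add under them.

Put $m=2N^2$ and $\varphi=m\vt+t/2$. The \emph{mode} $(j,l)$ is $\cos(j\varphi+l\vt)$, where $j\ge0$, and $l\ge0$ if $j=0$. Its azimuthal number is $n=mj+l$. The functions $\xi$ and $y$ will be cosine series, so $\Cal R$ is a sine series. Let $\langle\cdot\rangle$ denote the time average. The time-averaged exterior potential is
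$$
\langle\psi\rangle=-\sum_{n\ge1}\frac{Q_n}{2n}r^{-n}\cos n\vt,\qquad Q_n:=\frac1\pi\Big\langle\int\omega\,r^n\cos n\vt\,dx\Big\rangle.
$$

\emph{Step 2. The linear problem.} We consider the modes with $|l|\le N^2$ other than $(0,0)$. At $\eb=0$ the angular velocity is
$$
w(r)=\frac12+\frac12\int\min\{1,\lambda^2/r^2\}\gamma(\lambda)\,d\lambda,\qquad w(1)=0.
$$
On the mode $(j,l)$, the linear parts of $-\Cal R_\lambda$ and $-\Cal R_s$ have the coefficients
$$
(T_{n,j}\xi)_\lambda-\frac12\lambda^n\xi_*,\qquad\frac{j-1}2\xi_*-\frac12\int\lambda^n\xi_\lambda\gamma\,d\lambda,
$$
where
$$
T_{n,j}=\frac j2+nw-\frac12G_n,\qquad(G_n\xi)_\lambda=\int\min\Big\{\frac\lambda{\lambda'},\frac{\lambda'}\lambda\Big\}^n\xi_{\lambda'}\gamma(\lambda')\,d\lambda'.
$$
For the mode $(0,1)$ there are also the terms $-\nu\lambda$ and $-\nu$. If $T_{n,j}$ is invertible on $C(\Sigma)$, eliminating $\xi_\lambda$ leaves the coefficient
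$$
\frac{j-1}2-S_{n,j},\qquad S_{n,j}=\frac14\int\lambda^n(T_{n,j}^{-1}\lambda^n)\gamma\,d\lambda,
$$
in front of $\xi_*$. The inverse $T_{n,j}^{-1}$ preserves smoothness, by bootstrapping. We take
$$
\gamma(\lambda)=r_0^{-3}\bar\gamma(\lambda/r_0)+\sum_{|l|\le N^2}b_l\gamma_l(\lambda),
$$
with $0\ge\bar\gamma\in C_0^\infty(1,2)$, $\int\lambda^2\bar\gamma=-1$, $\gamma_l\in C_0^\infty(\frac12,\frac34)$ and $\int\lambda^2\gamma_l=0$.

Let $n\ge2$. Divide $T_{n,j}$ by $n$, rescale the core interval to $[1,2]$, and multiply the core rows by $r_0^2$. Up to errors $O(r_0^2+|b|)$, uniform in the mode, the operator becomes block triangular with bounded blocks. Both diagonal blocks are uniformly invertible:
\begin{itemize}
\item The core block is $\bar w-\frac1{2n}\bar G_n$, where $\bar G_n$ is built from $\bar\gamma$ and $\bar w(\lambda):=\frac1{2\lambda}(\bar G_1\lambda)<0$. Thus $\frac1{2n}\bar w^{-1}\bar G_n$ has norm at most $1/n$ with respect to $\sup|\xi_\lambda|/\lambda$.
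\item The ring block is multiplication by $\frac j{2n}+\frac12(1-\lambda^{-2})\le\frac1m-\frac7{18}<0$.
\end{itemize}
So $T_{n,j}$ is invertible for small $r_0$ and $b$, and $S_{n,j}$ is uniformly small. Moreover, $S_{n,1}$ is analytic in $b$, and
$$
S_{n,1}=\frac12\sum_lb_l\int\frac{\lambda^{2n+2}\gamma_l(\lambda)}{(n+1)\lambda^2-n}\,d\lambda+O(|b|^2+r_0^2).
$$
The functions $\lambda^{2n+2}/((n+1)\lambda^2-n)$ have distinct poles. Together with $\lambda^2$ they are therefore linearly independent on $(\frac12,\frac34)$. So we can choose the $\gamma_l$ such that $S_l:=S_{m+l,1}=b_l+O(|b|^2+r_0^2)$.

By the inverse function theorem, for small $r_0$ the numbers $S_l$, $|l|\le N^2$, are coordinates on a fixed neighbourhood of $b=0$. We fix small nonzero values of $S_l$ for $N<|l|\le N^2$, and keep $S=(S_l)_{|l|\le N}$ as a parameter near $0$. The linear problem is then invertible on every mode under consideration, except $(0,1)$ and the \emph{resonant} modes $(1,l)$, $|l|\le N$.

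On the mode $(0,1)$ we set $\xi_*=0$, regard $\nu$ as an unknown, and replace the outer equation by $Q_1=0$. The linear operator is
$$
(\xi,\nu)\mapsto\Big(T_{1,0}\xi-\nu\lambda,\ \int\lambda\xi_\lambda\gamma\,d\lambda\Big).
$$
It is Fredholm of index zero, since $w\ne0$ on $\Sigma$. For $\xi=\lambda\zeta$ we have $\lambda^{-1}T_{1,0}\xi=\Cal W\zeta-\frac12\int\zeta\gamma$, where
$$
\Cal W\zeta=w\zeta+\frac12\int_{\lambda'<\lambda}(1-\lambda'^2/\lambda^2)\zeta\gamma\,d\lambda'.
$$
This Volterra operator is invertible and maps constants to constants. So an element of the kernel has constant $\zeta$. The second component then gives $\zeta=0$, and hence $\nu=0$. Thus this problem is invertible too.

\emph{Step 3. The waves.} Let $\Cal P$ be the ring of formal series $\sum_{k\ge0}\eb^kf_k$, where $f_k$ is a finite combination of modes with $|l|\le Nk$ and coefficients smooth in the labels. Let $y\in\Cal P$ be given. Prescribe the coefficients $A_l$ of $\xi_*$ on the resonant modes:
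$$
A_0=\eb,\qquad A_l=\eb^2E_l\quad(0<|l|\le N).
$$
Here $E_l=1$ for $l\le1$, and $E=(E_2,\dots,E_N)$ is a parameter near $(-1,\dots,-1)$.

We let $\xi$ contain only modes with $|l|\le N^2$. On these modes we solve $\Cal R_\lambda=0$ and $\int\Cal R_s\varpi\,ds=0$, with two exceptions. The resonant components of the second equation are omitted, and its $(0,1)$ component is replaced by $Q_1=0$. By Step 2 this determines $\xi$ and $\nu$ order by order, smoothly in $(S,E)$.

The prescribed waves lie in $\eb\Cal P$, and the nonlinear terms lie in $\eb^2\Cal P$. By induction,
\begin{equation}\label{grade}
\xi\in\eb\Cal P,\qquad\langle\xi\rangle,\ \nu\cos\vt\in\eb^2\Cal P.
\end{equation}
In particular $\nu$ and all $Q_n$ are $O(\eb^3)$.

The nonlinear terms of order $\eb^2$ have $j\in\{0,2\}$. So the omitted resonant components equal $S_lA_l+O(\eb^3)$. At $S=0$, the linear waves have the exterior potential
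\begin{equation}\label{ext}
-\sum_{|l|\le N}\frac{A_l}{2(m+l)}r^{-m-l}\cos(\varphi+l\vt).
\end{equation}
Its $I$-derivative at $r=1$ is $\frac12\sum A_l\cos(\varphi+l\vt)$. Cubic terms of order $\eb^3$ have odd $j$ and hence zero time average. Therefore, at $S=0$,
\begin{equation}\label{mean}
\langle\Psi_s\rangle=\text{const}-\nu\cos\vt-\sum_{n\ge1}\frac{Q_n}{2n}\cos n\vt+\frac{\eb^3}2\sum_{n=1}^N(E_n+E_{-n})\cos n\vt+O(\eb^4).
\end{equation}
The outer equations on the modes $(0,n)$, $2\le n\le N$, thus give $Q_n=n\eb^3(E_n+1)+O(\eb^4)$ at $S=0$.

We now impose the omitted resonant equations and the conditions $Q_2=\dots=Q_N=0$. Divide the resonant equation with $l=0$ by $\eb$, the other resonant equations by $\eb^2$, and the $Q_n$ by $\eb^3$. At $\eb=0$ the system is solved by $S=0$, $E_n=-1$. Its Jacobian in $(S,E)$ at this point is triangular and invertible. The formal implicit function theorem gives series $S(\eb)$ and $E(\eb)$ which solve it.

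Since $y$ enters only through $\eb^6y$, a change of $y$ by $O(\eb^k)$ changes $S,E,\xi,\nu$ and $U_s$ by $O(\eb^{k+3})$.

\emph{Step 4. The edge.} Put $\eta_s=\partial_sy_s$. Then $\partial_s\Cal R_s=\eb^6(\Dt\eta_s+\partial_\vt(U_s\eta_s))$, so we need
\begin{equation}\label{edge}
\Dt\eta+\partial_\vt(U\eta)=0,\qquad\eta\text{ has space-time mean }1.
\end{equation}
By \eqref{grade} and \eqref{ext}, $U\in\eb\Cal P$, $\langle U\rangle\in\eb^2\Cal P$, and
$$
U=\frac\eb2\cos\varphi+O(\eb^2),\qquad\langle U\rangle=-\frac{m+2}4\eb^2+O(\eb^3).
$$
Write $\eta_0=\langle\eta\rangle$. The oscillating part of \eqref{edge} is solved recursively by inverting $\Dt$. It gives $\eta=\eta_0+\Cal A\eta_0$, where $\Cal A$ is linear, maps into $\eb\Cal P$, and
$$
\Cal A\eta_0=-\eb\,\partial_\vt(\eta_0\sin\varphi)+O(\eb^2).
$$
The mean part of \eqref{edge} says that
$$
\eb^{-2}\langle U(\eta_0+\Cal A\eta_0)\rangle=-\frac{m+1}2\eta_0+O(\eb)
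$$
does not depend on $\vt$. The left-hand side is a linear operator on the time-independent elements of $\Cal P$, equal to a nonzero constant modulo $\eb$. So \eqref{edge} has a unique solution $\eta=1+O(\eb)$ in $\Cal P$. A change of $U$ by $O(\eb^k)$ changes it by $O(\eb^{k-2})$.

Recover $y$ from $\partial_sy=\eta$ and $\int y\varpi\,ds=0$. The resulting map $y\mapsto U\mapsto y$ on $\Cal P$ gains one power of $\eb$ on differences. It therefore has a fixed point.

\emph{Step 5. Truncation.} Truncate $\xi,y,b,\nu$ after the order $\eb^N$. For small $\eb>0$ the contours are nested, with $\partial_\lambda J_\lambda\ge r_0/2$ and $\partial_sJ_s\ge\eb^6/2$. So $\omega$ is smooth, $|\nabla\omega|\le C\eb^{-6}$, and $\int\omega\,dx=0$ exactly. The modes with $|l|>N^2$ are $O(\eb^{N+1})$ by \eqref{grade}. Hence, uniformly in the labels,
$$
\Cal R_\lambda=O(\eb^{N+1}),\qquad\Cal R_s=\beta\sin\vt+O(\eb^{N+1}),
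$$
where the number $\beta$ is the one component that we have not imposed.

It is fixed by conservation of impulse. Multiply \eqref{res} by $x_2$ and integrate over space and one period. The left-hand side vanishes, because $\int\omega=0$ and $\int\omega\nabla^\perp\psi=0$. The right-hand side is a nonzero multiple of $\beta(1+O(\eb))$, plus $O(\eb^{N+1})$. Thus $\beta=O(\eb^{N+1})$.

Now \eqref{res} gives the first bound in \eqref{swim}. The $\cos\vt$ component of \eqref{mean} gives $\nu=\eb^3+O(\eb^4)$. The last bound in \eqref{swim} holds because the flow tends to a nonzero radial one as $\eb\to0$.

Finally, consider the moments $\int\omega\,(x_1+ix_2)^ndx$ for $1\le n\le N$. Their time averages are $\pi Q_n=O(\eb^{N+1})$. Their oscillating parts come from modes with $j\ne0$ and $|l|\ge m-N>N^2$. These parts and their time derivatives are $O(\eb^{N+1})$ by \eqref{grade}. Since $\omega$ and $\Dt\omega$ are bounded in $L^1$, the multipole expansion gives the stated decay.
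\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.low}]
Rotate the vortex so that it drifts along $e_1$. Put $\tilde\psi=\chi(\eb x)\psi$, where $\chi$ is smooth, equal to $1$ for $|x|\le\frac14$ and supported in $|x|<\frac12$. By the decay of $\psi$, the bounds \eqref{swim} persist for $\tilde\psi$, and $\nabla\Delta\tilde\psi=O(\eb^{N+1})$ for $|x|>2$. With $B=\eb^{1-N}$ define
$$
u(t,x)=\nabla^\perp\Big[B\,\tilde\psi\big(B\eb^{-2}t,\ \eb^{-1}(x-\mathsf v te_1)\big)\Big],\qquad\mathsf v=\frac{\nu B}\eb\sim B\eb^2.
$$
This field is supported in a moving disc of radius $\frac12$ inside $\Omega$. It has zero flux and satisfies $\|u(t)\|_{L^2_b}\ge B/C$. Moreover,
$$
\|\Delta u(t)\|_{L^2}\le CB\eb^{-8},\qquad f:=\curl\big(\Dt u+(u,\nabla)u\big)=O(B^2\eb^{N-9})=O(B\eb^{-8}).
$$
Since $\Omega$ is simply connected, $u$ solves \eqref{NS} with the smooth force
$$
g=-\Delta u-e_1\int_{-1}^{x_2}f\,dx_2'.
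$$
This force is supported in $|x_1-\mathsf vt|\le\frac12$, and $\|g(t)\|_{L^2}\le CB\eb^{-8}$. Its support meets a given box $\Omega_s$ only during a time $2/\mathsf v$. Therefore
$$
\|g\|^2_{L^2_b(\R_+\times\Omega)}\le CB^2\eb^{-16}/\mathsf v\le C\eb^{-N-17}.
$$

To obtain periodicity, choose a multiple $T\in[1,2]$ of $4\pi\eb^2/B$. Sum the translates of $u$ and $g$ by $k\mathsf vTe_1$, $k\in\mathbb Z$. The supports are disjoint, so the sum is a $T$-periodic solution, and the same bounds hold.

Given a large $G$, choose $\eb$ with $C\eb^{-N-17}=G^2$. Then $\|u(t)\|_{L^2_b}\ge C^{-1}G^{2(N-1)/(N+17)}$ for all $t$. It remains to fix $N$ so large that this exponent exceeds $2-\delta$.
\end{proof}

\end{document}
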